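\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Generic composite hypersurfaces]{The fundamental group of the complement of a generic composite hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

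\begin{document}

\begin{abstract}
We compute the fundamental group of the complement of a projective hypersurface $h(t_1f_1,\dots,t_mf_m)=0$, where the forms $f_i$ are fixed and only the scalars $t_i$ are generic. For $m=2$ this is the theorem of Cogolludo-Agust\'in and Elduque on generic fiber-type curves. The result follows from a Zariski--Lefschetz theorem for the pull-back of a generic translate of a hypersurface in a semiabelian variety, which requires no properness, smoothness or transversality of the map.
\end{abstract}

\maketitle

\section{Introduction}

A union of members of a pencil of plane curves is defined by a weighted homogeneous polynomial in two forms. When the members are generic, Cogolludo-Agust\'in and Elduque~\cite{CE} computed the fundamental group of the complement, however singular the two forms may be. Our aim is to do the same for any number of forms.

\begin{dfn}[Composite hypersurface]
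Let $n\geq 2$ and let $f_1,\dots,f_m\in\CC[x_0,\dots,x_n]$ be forms of degrees $d_1,\dots,d_m>0$. Let $h\in\CC[u_1,\dots,u_m]$ be non-constant, weighted homogeneous for the weights $d_i$, and not divisible by any $u_i$. For $t\in(\CC^*)^m$ we call
$$C_t:=V\big(h(t_1f_1,\dots,t_mf_m)\big)\subset\PP^n$$
a \emph{composite hypersurface}. An irreducible factor $g$ of $h$ is \emph{of fiber type} if the forms $f^\alpha=\prod f_i^{\alpha_i}$, with $u^\alpha$ a monomial of $g$, define a rational map with one-dimensional image.
\end{dfn}

We will also remove a second hypersurface $D\subset\PP^n$, which is fixed and may be empty.

\begin{cond}\label{cond}\
\begin{enumerate}
\item[(C1)] The $f_i$ are pairwise coprime and none is a proper power. Each $V(f_i)$ either lies in $D$ or has no component in common with $D$.
\item[(C2)] Every factor of fiber type of $h$ is a binomial $au^\alpha+bu^\beta$ for which
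$$f^\alpha/f^\beta:\PP^n\setminus\big(D\cup V(f_1\cdots f_m)\big)\to\CC^*$$
is surjective, with connected generic fibers and without multiple fibers.
\end{enumerate}
\end{cond}

\begin{rem}
(C1) is only a normalization. To achieve it, fix a generic $t$, rewrite $h(t_1f_1,\dots,t_mf_m)$ as a polynomial in the irreducible factors of the $f_i$, and move its monomial factor to $D$. (C2) is vacuous if $h$ has no factor of fiber type. This is the case, for instance, if the $f_i$ are algebraically independent and $h$ has no binomial factor. For $m=2$ and $D=\emptyset$, Condition~\ref{cond} is the normal form of a pencil used in \cite[Condition~1.4]{CE}.
\end{rem}

The following two results are the closest to ours.

\begin{exam}[{\cite[Theorem 1.8]{CE}}]\label{ex:CE}
Let $[f_1^q:f_2^p]$ be a pencil on $\PP^2$ in this normal form, with $\deg f_1=kp$ and $\deg f_2=kq$, and let $C$ be a union of $s$ generic members. Then $\pi_1(\PP^2\setminus C)$ is Oka's group $G(sp;sq;kq)$. If $V(f_1)$ is irreducible and its complement has cyclic fundamental group, then $\pi_1(\PP^2\setminus(C\cup V(f_1)))\cong G((s+1)p;s+1;k)$, and similarly for $f_2$. This extends work of Oka~\cite{Oka} and N\'emethi~\cite{Nem}.
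\end{exam}

\begin{exam}[\cite{Sh1}]\label{ex:Sh}
For any $m$, if the forms $f_i$ on $\PP^2$ are \emph{generic among all forms of their degrees}, Shimada shows that $\pi_1(\PP^2\setminus C_t)$ is the quotient of $\pi_1(\CC^m\setminus V(h))$ by the class of a circle orbit.
\end{exam}

Our main result reaches the conclusion of Example~\ref{ex:Sh} with only the genericity of Example~\ref{ex:CE}. Let the circle act with weight $1$ on $\CC^{n+1}$ and with weights $d_i$ on $\CC^m$, and write $\zeta$ for the (central) class of an orbit. Let $\hat D\subset\CC^{n+1}$ be the cone over $D$.

\begin{thm}[Main Theorem]\label{thm:main}
Assume Condition~\ref{cond} and let $t$ be generic. If $D=\emptyset$, then
$$\pi_1(\PP^n\setminus C_t)\cong\pi_1(\CC^m\setminus V(h))/\langle\zeta\rangle.$$
In general, put $I=\{i\mid V(f_i)\subset D\}$ and $h_I=h\prod_{i\in I}u_i$. Then
\begin{equation}\label{eq:main}
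\pi_1\big(\PP^n\setminus (C_t\cup D)\big)\cong
\Big(\pi_1(\CC^{n+1}\setminus\hat D)\times_{\ZZ^I}\pi_1(\CC^m\setminus V(h_I))\Big)\Big/\langle(\zeta,\zeta)\rangle,
\end{equation}
where the maps to $\ZZ^I$ are the winding numbers of the $f_i$ and of the $u_i$, $i\in I$.

Moreover, if {\rm(C1)} holds and $D\supset V(f_1\cdots f_m)$, then {\rm(C2)} is necessary for the natural map in~\eqref{eq:main} to be an isomorphism.
\end{thm}

Nothing is assumed on the singularities of $V(h)$, of the $V(f_i)$ or of $D$, and no transversality is required among the last two. The case $m=n=2$ gives all of Example~\ref{ex:CE}, and needs no hypothesis on the group of $V(f_1)$ (see Example~\ref{ex:pencil}). We also obtain a criterion for Zariski's problem on abelian groups of complements.

\begin{cor}\label{cor:abelian}
Assume Condition~\ref{cond} with $D=\emptyset$ and $d_1=\dots=d_m=k$. For generic $t$, the group $\pi_1(\PP^n\setminus C_t)$ is a central extension of $\pi_1(\PP^{m-1}\setminus V(h))$ by $\ZZ_k$, and the two groups have isomorphic commutator subgroups. In particular, one is abelian if and only if the other is.
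\end{cor}

Theorem~\ref{thm:main} comes from a result on translates, which also describes what happens when (C2) fails. Let $A$ be a complex semiabelian variety, written multiplicatively, and let $H\subset A$ be a reduced hypersurface. Let $X$ be a smooth connected quasi-projective variety, $\phi:X\to A$ a morphism, and
$$X_t:=\{x\in X\mid t\phi(x)\notin H\},\qquad t\in A.$$
We assume that $\phi$ is \emph{generating}, meaning that $\phi(X)$ lies in no coset of a proper algebraic subgroup. This is again a normalization: otherwise, restrict a generic translate of $H$ to the smallest coset containing $\phi(X)$.

\begin{dfn}\label{def:exc}
Let $F:X\to S$ be an admissible map onto a curve (see \S\ref{s:adm}). Let $N_F$ be the smallest algebraic subgroup such that $X\to A/N_F$ factors as $\sigma_F\circ F$. An irreducible hypersurface of $A$ is \emph{$F$-vertical} if it is $N_F$-invariant. Let $H_F$ be the union of the $F$-vertical components of $H$, and set
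$$B(F,t):=\{P\in S\mid t\sigma_F(P)\in H_F/N_F\}.$$
We call $F$ \emph{exceptional} if $H_F\neq\emptyset$ and the orbifold $S$ is hyperbolic.
\end{dfn}

By Lemma~\ref{lem:vertical} there are finitely many exceptional maps $F_j:X\to S_j$, $1\leq j\leq r$. Abbreviate $N_j=N_{F_j}$, $H_j=H_{F_j}$ and $B_j=B(F_j,t)$. Let $G$ be the group of tuples
$$(\alpha,\beta,\gamma_1,\dots,\gamma_r)\in\pi_1(X)\times\pi_1(A\setminus H)\times\prod_j\pi_1^{\orb}(S_j\setminus B_j)$$
such that $\alpha$ and $\beta$ agree in $\pi_1(A)$, $\alpha$ and $\gamma_j$ agree in $\pi_1^{\orb}(S_j)$, and $\beta$ and $\gamma_j$ agree in $\pi_1((A\setminus H_j)/N_j)$. The inclusion $X_t\subset X$, the map $t\phi$ and the maps $F_j$ induce $\pi_1(X_t)\to G$.

\begin{thm}[Generic translates]\label{thm:translates}
For generic $t\in A$ there is an exact sequence
$$\pi_2(A\setminus H)\to\bigoplus_{j=1}^r\pi_2(A\setminus H_j)\to\pi_1(X_t)\to G\to 1,$$
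whose first arrow is induced by the inclusions. The natural map
\begin{equation}\label{eq:fp}
\pi_1(X_t)\to\pi_1(X)\times_{\pi_1(A)}\pi_1(A\setminus H)
\end{equation}
is surjective, and it is an isomorphism if and only if there is no exceptional map.
\end{thm}

If every $N_j$ has codimension one, then the spaces $A\setminus H_j$ are aspherical and $\pi_1(X_t)\cong G$.

Shimada~\cite{Sh2} proved a theorem of this kind for translates in Grassmannians under the general linear group, subject to a differential-geometric condition. Connectedness theorems for abelian varieties are due to Debarre~\cite{Deb}. Non-generic members of special pencils are studied in \cite{EO,Lib}; we make no claim about non-generic $t$.

From \cite{Sh1,Sh2} we take the idea of viewing $X_t$ as a fiber of a family whose total space is understood. From \cite{CE} we take the use of a generic fiber of a pencil to generate the kernel of the map to the orbifold group. The difficulty here is that the group of translations is small, so the family may acquire multiple components along a divisor $W\subset A$. The key observation is that these components are contracted by the map $X\to A/\Stab(W)$.

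Section~\ref{s:prelim} collects preliminaries. Section~\ref{s:degen} studies degenerations along a divisor of $A$. Theorem~\ref{thm:translates} is proved in Section~\ref{s:translates}. Section~\ref{s:main} contains the proof of the Main Theorem and some examples.

\section{Preliminaries}\label{s:prelim}

\emph{Generic} means outside a proper Zariski closed subset, and \emph{very general} means outside a countable union of such subsets. Removing a proper closed analytic subset from a connected complex manifold leaves it connected. The inclusion is then surjective on $\pi_1$, with kernel normally generated by the meridians of the components of codimension one. We use these facts without comment.

\subsection{Admissible maps and orbifold groups}\label{s:adm}

A morphism $F:X\to S$ onto a smooth curve is \emph{admissible} if its generic fibers are connected. We identify admissible maps that differ by an isomorphism of the target. For $P\in S$, let $m_P$ be the greatest common divisor of the multiplicities in $F^*(P)$. These numbers make $S$ an orbifold, with fundamental group $\pi_1^{\orb}(S)$. It is \emph{hyperbolic} if $\chi(S)<\sum_P(1-1/m_P)$.

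\begin{lemma}[{\cite[Lemma 2.8]{CE}, cf.\ \cite{Cat}}]\label{lem:exact}
If $F$ is admissible and $P\in S$ is generic, the sequence
$\pi_1(F^{-1}(P))\to\pi_1(X)\to\pi_1^{\orb}(S)\to1$ is exact.
\end{lemma}

If $S$ is hyperbolic, its orbifold universal cover is the disk $\DD$, and $F$ lifts to a holomorphic map $\tilde F:\tilde X\to\DD$ on the universal cover of $X$. Over the complement of a discrete set, $\tilde F$ is a surjective submersion, and its fibers there are connected by Lemma~\ref{lem:exact}.

We also need Deligne's form of Bertini's theorem.

\begin{lemma}[{\cite[Theorem 1.1]{FL}}]\label{lem:bertini}
Let $Y$ be a smooth connected variety and $\psi:Y\to\PP^N$ a morphism with $\dim\psi(Y)\geq2$. For a generic hyperplane $\Lambda$, the preimage $\psi^{-1}(\Lambda)$ is connected and $\pi_1(\psi^{-1}(\Lambda))\to\pi_1(Y)$ is surjective.
\end{lemma}

\subsection{Meridians and relative homotopy groups}

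Let $M$ be a connected complex manifold, $L\subset M$ a closed smooth hypersurface with components $L_i$, and $\pi=\pi_1(M\setminus L)$. The \emph{peripheral subgroup} $\Pi_i\subset\pi$ is the image of the fundamental group of a punctured tubular neighborhood of $L_i$, joined to the base point by a path. The $\pi$-set
$$\cQ=\coprod_i\pi/\Pi_i$$
is the set of homotopy classes of small disks transversal to $L$, each joined to the base point by a path in $M\setminus L$. Every $a\in\cQ$ defines a class in $\pi_2(M,M\setminus L)$, whose boundary is a meridian $\partial a\in\pi$. The next lemma is due to Fenn and Rourke~\cite{FR}; we recall how it follows from Whitehead's theorem.

\begin{lemma}\label{lem:FR}
The group $\pi_2(M,M\setminus L)$ has the presentation
$$\langle\, a\in\cQ : aba^{-1}=(\partial a)\cdot b\,\rangle.$$
\end{lemma}

\begin{proof}
Replace each $L_i$ by a homotopy equivalent CW complex with one vertex. Up to homotopy, $M$ is obtained from $M\setminus L$ by attaching a $(k+2)$-cell for each $k$-cell of $L$. By \cite[\S16]{Wh}, the $2$-cells $a_i$ produce the free crossed module. This is the group with generators $g\cdot a_i$, $g\in\pi$, and the displayed relations; in it, $\partial a_i$ fixes $a_i$. The normal bundle is oriented, so the $3$-cell over a loop $\ell$ in $L_i$ adds the relation $\tilde\ell\cdot a_i=a_i$ and its translates, where $\tilde\ell$ is a push-off of $\ell$. These push-offs and $\partial a_i$ generate $\Pi_i$. Higher cells have no effect.
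\end{proof}

\begin{rem}\label{rem:criterion}
The presentation is natural for holomorphic maps $g:M\to M'$ with $g^*L'=L$. Suppose that $g(L_i)\subset L_i'$, that $\pi\to\pi'$ and $\pi_1(L_i)\to\pi_1(L'_i)$ are surjective, and that $\ker(\pi\to\pi')\subset\Pi_i$. Then $\Pi_i$ is the full preimage of $\Pi_i'$, so $\pi/\Pi_i\to\pi'/\Pi_i'$ is bijective.
\end{rem}

\subsection{Vertical hypersurfaces}

We return to the setting of Theorem~\ref{thm:translates}. Recall that $A$ has only countably many connected algebraic subgroups, since each is determined by its lattice in $\pi_1(A)$.

A map $X\to A/N$ factors through an admissible map $F$ exactly when it is constant on the generic fibers of $F$. The subgroups $N$ with this property are closed under intersections and under taking identity components. Hence $N_F$ exists and is connected.

\begin{lemma}\label{lem:vertical}\
\begin{enumerate}
\item[(a)] The set $\{t\mid X_t=\emptyset\}$ has codimension at least $2$ in $A$. For generic $t$, the set $t\phi(X)$ meets every component of $H$.
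\item[(b)] If $F\neq F'$ are admissible, then $N_FN_{F'}=A$. In particular, a hypersurface is vertical for at most one admissible map.
\item[(c)] Fix an admissible map $F:X\to S$. For generic $t$, the set $B(F,t)$ is finite, and $F:X_t\to S\setminus B(F,t)$ is admissible with the same multiplicities $m_P$ as $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an irreducible hypersurface $W\subset A$, both $W\phi(X)$ and $W\phi(X)^{-1}$ are dense. Otherwise all the translates $W\phi(x)$ would coincide, and $\phi(X)$ would lie in a coset of $\Stab(W)\neq A$. Both claims follow.

(b) The map $X\to A/N_FN_{F'}$ factors through $F$ and through $F'$. If it were non-constant, the generic fibers of both $F$ and $F'$ would be connected components of its fibers, so $F=F'$. Thus it is constant, and $N_FN_{F'}=A$ because $\phi$ is generating.

(c) Let $S^\circ\subset S$ be a dense open set over which the fibers are smooth and connected. For generic $t$, the set $X_t$ meets every component of the finitely many other fibers. It remains to show that, for a non-vertical component $H'$ of $H$, the set
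$$\{(P,t)\in S^\circ\times A\mid t\phi(F^{-1}(P))\subset H'\}$$
does not dominate $A$. Its fiber over $P$ is $\bigcap_{x\in F^{-1}(P)}\phi(x)^{-1}H'$. This has codimension at least $2$ unless $X\to A/\Stab(H')$ is constant on $F^{-1}(P)$, which happens for finitely many $P$ since $H'$ is not vertical. So the set has dimension less than $\dim A$.
\end{proof}

\section{Degenerations in codimension one}\label{s:degen}

Let $\cX=\{(x,t)\in X\times A\mid x\in X_t\}$. Fix an irreducible hypersurface $W\subset A$. The map $\psi:X\to A/\Stab(W)$ induced by $\phi$ is non-constant. Embed its target in some $\PP^N$. Choose a smooth projective compactification $\bar X$ such that $\partial X=\bar X\setminus X$ is a divisor and $\psi$ extends to $\bar\psi:\bar X\to\PP^N$.

Let $\Delta$ be the reduced divisor $(\bar X\times A)\setminus\cX$. When $X_t\neq\emptyset$, it restricts to a divisor $\Delta_t$ on $\bar X$, possibly non-reduced, whose complement is $X_t$. By Lemma~\ref{lem:vertical}(a), this applies to generic $t\in W$.

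\begin{lemma}\label{lem:contract}
For very general $t_0\in W$, the map $\bar\psi$ is constant on every multiple component $Z$ of $\Delta_{t_0}$.
\end{lemma}

\begin{proof}
Identify all tangent spaces of $A$ with $\Lie A$. If a connected algebraic subgroup $N$ satisfies $\Lie N\subset T_tW$ at every smooth point $t$ of $W$, then it stabilizes $W$. Since there are countably many $N$, we may assume that
\begin{equation}\label{eq:vg}
\Lie N\subset T_{t_0}W\ \Longrightarrow\ N\subset\Stab(W).
\end{equation}

Suppose first that $Z\not\subset\partial X$. Consider $\mu:X\times W_{\rm reg}\to A$, $\mu(x,t)=t\phi(x)$. Where $\mu$ is a submersion, the divisor $\mu^*H$ is reduced, and so is its fiber over the generic point $t_0$. Hence $\mu$ is not a submersion at $(x,t_0)$ for $x\in Z\cap X$, which means that $d\phi(T_xX)\subset T_{t_0}W$. Let $N$ be the group generated by the elements $\phi(x)\phi(x')^{-1}$ with $x,x'\in Z_{\rm reg}\cap X$. It is a connected algebraic subgroup, and for large $l$ it is the image of $(Z_{\rm reg}\cap X)^{2l}$ under the alternating product. By generic smoothness, $\Lie N\subset T_{t_0}W$. Now \eqref{eq:vg} shows that $\psi$ is constant on $Z\cap X$.

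Suppose now that $Z$ is a component of $\partial X$. Since it is multiple in $\Delta_{t_0}$, the set $Z\times\{t_0\}$ lies in the closure of $(X\times A)\setminus\cX$. As $t_0$ is generic, so does $Z\times W$. Take coordinates $(z,y)$ on a polydisk around a generic point of $Z$, with $Z=\{z=0\}$. The map from $X$ to the abelian quotient of $A$ extends across $Z$, and $A$ is a Zariski locally trivial torus bundle over that quotient. Therefore
$$\phi(z,y)=\lambda(z)\,\eta(z,y),$$
where $\lambda:\CC^*\to A$ is an algebraic homomorphism and $\eta$ is a holomorphic map from the whole polydisk to $A$.

The closure in $\CC\times A$ of $\{(z,a)\mid z\neq0,\ \lambda(z)a\in H\}$ meets $\{0\}\times A$ in a proper Zariski closed subset $H^\lambda$ of $A$. The action $(z,a)\mapsto(cz,\lambda(c)^{-1}a)$ shows that $H^\lambda$, and hence each of its components, is invariant under $\lambda(\CC^*)$. Passing to the limit $z\to0$ gives $W\eta(0,y)\subset H^\lambda$ for every $y$. So $W\eta(0,y)$ is one of the finitely many components of $H^\lambda$. It follows that $\lambda(\CC^*)\subset\Stab(W)$ and that $\eta(0,y)$ is constant modulo $\Stab(W)$. Thus $\bar\psi$ is induced by $\eta$ on the polydisk, and it is constant on $Z$.
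\end{proof}

Zariski's specialization argument for reduced degenerations can now be applied away from the multiple components. We say that $W$ has \emph{type $j$} if it is vertical for the exceptional map $F_j$, and \emph{type $0$} if it is vertical for no exceptional map. The type is well defined by Lemma~\ref{lem:vertical}(b).

\begin{prop}\label{prop:special}
Let $t_0\in W$ be very general and let $A^\circ\subset A$ be Zariski open and dense. There are a compact path-connected set $\Omega\subset X_{t_0}$ and a sequence $t_k\to t_0$ in $A^\circ$ such that $\Omega\subset X_{t_k}$ and the image of $\pi_1(\Omega)\to\pi_1(X_{t_k})$
\begin{itemize}
\item is the whole group, if $W$ has type $0$;
\item contains the kernel of $\pi_1(X_{t_k})\to\pi_1^{\orb}(S_j\setminus B(F_j,t_k))$, if $W$ has type $j\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
Choose generic points $t_k\in A^\circ$ converging to $t_0$. We may discard finitely many of them at any time. Let $Y\subset\bar X$ be a connected component of the preimage under $\bar\psi$ of a very general hyperplane. By Lemma~\ref{lem:contract}, it misses the multiple components of $\Delta_{t_0}$. By Bertini's theorem, $Y$ is smooth and $\Delta_{t_0}|_Y$ is reduced.

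If $Y$ is a point, let $\Omega_0=Y$. Otherwise, cut $Y$ by very general very ample divisors. By Lemma~\ref{lem:bertini}, this gives a smooth connected projective curve $\Gamma$ such that $\Delta_{t_0}|_\Gamma$ is reduced and $\pi_1(\Gamma\cap X_{t_k})\to\pi_1(Y\cap X_{t_k})$ is surjective for all $k$. Let $\Omega_0$ be the complement in $\Gamma$ of small open disks around the points of $\Delta_{t_0}|_\Gamma$. For large $k$, the divisor $\Delta_{t_k}|_\Gamma$ consists of exactly one point in each disk. In both cases,
\begin{equation}\label{eq:onto}
\pi_1(\Omega_0)\to\pi_1(Y\cap X_{t_k})\quad\text{is surjective.}
\end{equation}

If $\dim\psi(X)\geq2$, then $\Omega=\Omega_0$ works by Lemma~\ref{lem:bertini}. Suppose that $\dim\psi(X)=1$. The Stein factorization of $\bar\psi$ restricts to an admissible map $F:X\to S$ for which $W$ is vertical, and $Y\cap X$ is a very general fiber of $F$. By \eqref{eq:onto} and Lemmas~\ref{lem:exact} and~\ref{lem:vertical}(c), the image of $\pi_1(\Omega_0)$ is the kernel of
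$$\pi_1(X_{t_k})\to\pi_1^{\orb}(S\setminus B(F,t_k)).$$
If $F$ is exceptional, we are done. Otherwise, let $\Omega$ be the union of $\Omega_0$ and finitely many loops, based in $\Omega_0$, that generate $\pi_1(X_{t_0})$. It suffices to show that these loops generate $\pi_1^{\orb}(S\setminus B(F,t_k))$.

If $H_F=\emptyset$, then $B(F,t_k)=\emptyset$, and $\pi_1(X_{t_0})\to\pi_1(X)\to\pi_1^{\orb}(S)$ is surjective.

If $H_F\neq\emptyset$, then $S$ is not hyperbolic. It has a non-constant map $\sigma_F$ to a semiabelian variety, so it is neither $\PP^1$ nor $\CC$. Hence $S$ is $\CC^*$ or an elliptic curve, and all $m_P=1$. Then $\sigma_F$ is a translate of a homomorphism, and it is a finite unramified covering because $\phi$ is generating. So the points of $B(F,t)$ move continuously with $t\in A$ and never collide. Since $X_{t_0}$ is Zariski open and dense in $F^{-1}(S\setminus B(F,t_0))$, our loops generate $\pi_1(S\setminus B(F,t_0))$. They therefore generate $\pi_1(S\setminus B(F,t_k))$ for large $k$.
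\end{proof}

\section{Generic translates}\label{s:translates}

\subsection{The families}
Consider the following manifolds over $A$:
\begin{gather*}
E=\cX\times_X\tilde X,\qquad E_j=\{(z,t)\in\DD\times A\mid z\text{ does not lie over }B(F_j,t)\}\quad(1\le j\le r),\\
E_0=A,\qquad E'=E_1\times_A\dots\times_AE_r,
\end{gather*}
with $E'=A$ if $r=0$. The lifts $\tilde F_j$ give maps $E\to E'\to E_j\to E_0$.

The map $(x,t)\mapsto(x,t\phi(x))$ identifies $E$ with $\tilde X\times(A\setminus H)$. In the same way, a lift of $\DD\to A/N_j$ to $A$ identifies $E_j$ with $\DD\times(A\setminus H_j)$. Then $E\to E_j$ becomes $(x,a)\mapsto(\tilde F_j(x),a\nu(x))$ for a map $\nu:\tilde X\to N_j$. This $\nu$ is null-homotopic, as $\tilde X$ is simply connected and $N_j$ is aspherical. So, up to homotopy, $E\to E_j$ is the composition
\begin{equation}\label{eq:models}
\tilde X\times(A\setminus H)\to A\setminus H\hookrightarrow A\setminus H_j.
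\end{equation}

For each $j\geq1$, choose an $N_j$-invariant hypersurface $W_j\subset A$ outside which the sets $B(F_j,t)$ form a finite unramified covering and avoid the orbifold points. Then $E_j$ is locally trivial over $A\setminus W_j$. All components of $W_j$ have type $j$.

By generic local triviality \cite[Cor.~5.1]{Ver} and the existence of Artin neighborhoods \cite[Exp.~XI]{SGA}, there is a dense, affine, aspherical open set $A^\circ\subset A\setminus\bigcup W_j$ over which $\cX$ is locally trivial and Lemma~\ref{lem:vertical}(c) holds for all $F_j$. Its complement is a hypersurface.

Let $M$ be any of the manifolds above. It is the complement of an analytic subset in the product of $A$ with a connected manifold. Its fiber $M(t)$ is connected or empty, and by Lemma~\ref{lem:vertical}(a) it is empty only in codimension at least $2$. Its part $M^\circ$ over $A^\circ$ is a locally trivial fibration.

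Removing the preimage of the singular locus of $A\setminus A^\circ$ does not change $\pi_2(M,M^\circ)$, because that preimage has real codimension at least $4$. After this removal, $M\setminus M^\circ$ is a smooth hypersurface, with exactly one component $L_W$ over each irreducible component $W$ of $A\setminus A^\circ$. Thus Lemma~\ref{lem:FR} presents $\pi_2(M,M^\circ)$ by a set $\cQ(M)=\coprod_W\cQ_W(M)$.

\begin{lemma}\label{lem:bij}
Let $W$ have type $j\geq0$. Then $E\to E_j$, $E'\to E_j$, and $E_i\to E_0$ for $i\neq j$ induce bijections on $\cQ_W$. Consequently, $\cQ(E)\to\cQ(E')$ is bijective.
\end{lemma}

\begin{proof}
Let $g:M\to M'$ be one of these maps; we check the hypotheses of Remark~\ref{rem:criterion}. Over the complement of a closed analytic subset of $M'$ that does not contain $L'_W$, the map $g$ is a surjective submersion with connected fibers. Hence $M^\circ\to M'^\circ$ and $L_W\to L_W'$ are surjective on $\pi_1$.

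Since $A^\circ$ is aspherical, the kernel of $\pi_1(M^\circ)\to\pi_1(M'^\circ)$ is that of $\pi_1(M(t))\to\pi_1(M'(t))$. It is normal, so we may use any base point and any peripheral subgroup of $L_W$.

For $E\to E_j$, take $\Omega$, $t_0$ and $t=t_k$ from Proposition~\ref{prop:special}, with $t$ in a ball $O$ around $t_0$ such that $\Omega\times O\subset\cX$. Every element of the kernel is represented by a closed lift $\ell$ to $\tilde X$ of a loop in $\Omega$. Move $t$ towards $t_0$ along a fixed path in $O\cap A^\circ$. This slides $\ell\times\{t\}$ into a punctured tubular neighborhood of $L_W$, so the kernel lies in a peripheral subgroup.

For the other maps, the kernel is a product of groups $\pi_1(E_i(t))$ with $i\neq j$. As $W\not\subset W_i$, these $E_i$ are locally trivial near a generic point of $W$, and the same sliding applies.
\end{proof}

\subsection{Comparison of homotopy groups}
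Fix $t\in A^\circ$ and put $K(M)=\pi_2(M,M(t))$. There is an exact sequence
\begin{equation}\label{eq:les}
\pi_2(M(t))\to\pi_2(M)\to K(M)\to\pi_1(M(t))\to\pi_1(M)\to\pi_1(A)\to1.
\end{equation}
Its first part is the sequence of the pair. Its last part comes from the fibration $M^\circ\to A^\circ$, by killing the meridians of the $L_W$ and of the $W$.

\begin{lemma}\label{lem:K}
The map $K(E)\to K(E')$ is an isomorphism, and $K(E')\to\prod_{j\ge1}K(E_j)$ is surjective.
\end{lemma}

\begin{proof}
We have $\pi_i(M^\circ,M(t))=\pi_i(A^\circ)$ and $\pi_2(A^\circ)=\pi_2(A)=0$. So the sequence of the triple $(M,M^\circ,M(t))$ gives
$$K(M)=\ker\big(\pi_2(M,M^\circ)\to\pi_1(A^\circ)\big)=\ker\big(\pi_2(M,M^\circ)\to\pi_2(A,A^\circ)\big).$$
The first claim now follows from Lemmas~\ref{lem:FR} and~\ref{lem:bij}.

The map $\cQ(E_j)\to\cQ(E_0)$ is surjective. By Lemma~\ref{lem:FR}, the group $K(E_j)$ is therefore generated by the conjugation-invariant set of elements $ab^{-1}$, where $a,b\in\cQ_W(E_j)$ have the same image in $\cQ_W(E_0)$. By Lemma~\ref{lem:bij}, $a=b$ unless $W$ has type $j$. In that case $a$ and $b$ lift to $a',b'\in\cQ_W(E')$, and these have the same image in $\cQ_W(E_i)\cong\cQ_W(E_0)$ for $i\neq j$. So $a'b'^{-1}\in K(E')$ maps to $ab^{-1}$ in the $j$-th factor and to $1$ in the others.
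\end{proof}

The next lemma is only needed when $r\geq2$. It rests on the pairwise independence of the exceptional maps given by Lemma~\ref{lem:vertical}(b).

\begin{lemma}\label{lem:product}
The group $\pi_1(E')$ is the fiber product of the $\pi_1(E_j)$ over $\pi_1(A)$, and $\pi_2(E')\cong\bigoplus_j\pi_2(E_j)$.
\end{lemma}

\begin{proof}
The fibers $E_j(t)$ are plane domains, hence aspherical, and $E'(t)=\prod E_j(t)$. Compare \eqref{eq:les} for $E'$ and for the $E_j$. Lemma~\ref{lem:K} gives the claim on $\pi_1$ and the surjectivity of $\pi_2(E')\to\bigoplus\pi_2(E_j)$.

Let $V=\Lie A\cong\CC^a$ be the universal cover of $A$, and lift $E_j\to A$ to a submersion $\rho_j:U_j\to V$ on the universal cover of $E_j$. By the claim on $\pi_1$, the universal cover of $E'$ is $U=U_1\times_V\dots\times_VU_r$. By the Hurewicz theorem, it remains to show that $H_2(U)\to H_2(\prod U_j)$ is injective.

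We use homological degrees for complexes of sheaves on $V$, and put $\HH(-)=R\Gamma_c(V,-)[2a]$. Tensor products are derived. Let $\cF_j=R\rho_{j!}\ZZ[2]$. By Poincar\'e duality, its stalk at $v$ computes $H_*(\rho_j^{-1}(v))$, and $\HH(\cF_j)$ computes $H_*(U_j)$. Let $\cC_j$ be the constant complex with stalk $\HH(\cF_j)$. The unit of Verdier duality for $V\to\{\mathrm{pt}\}$ gives a triangle
$$\cK_j\to\cF_j\to\cC_j.$$
Here $\HH(\cK_j)=0$ because $V$ is contractible, and the stalk of $\cK_j$ at $v$ has homology $H_{q+1}(U_j,\rho_j^{-1}(v))$ in degree $q$.

Define $c_j(v)=0$ if $v$ lies over $A\setminus W_j$, $c_j(v)=2$ if $\rho_j^{-1}(v)=\emptyset$, and $c_j(v)=1$ otherwise. In the first case $\rho_j^{-1}(v)$ is connected, by \eqref{eq:les}. Since $U_j$ is simply connected, the stalk of $\cK_j$ at $v$ is concentrated in degrees $\geq1-c_j(v)$.

The family $E_j$ is pulled back from $A/N_j$. Hence $U_j$, $\cK_j$ and $c_j$ are pulled back from $V_j=\Lie(A/N_j)$. The set $\{c_j\geq e\}$ is closed analytic of codimension at least $e$. By Lemma~\ref{lem:vertical}(b), $V\to V_i\times V_j$ is surjective for $i\neq j$. This has two consequences:
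\begin{enumerate}
\item[(i)] $\HH(\cK_i\otimes\cK_j)=0$, by the K\"unneth formula.
\item[(ii)] $\{c_i+c_j\geq e\}$ has complex codimension at least $e$. So, for distinct $i,j,l$, the set $\{c_i+c_j+c_l\geq e\}$ has complex codimension at least $2e/3$, and real codimension at least $e$.
\end{enumerate}

By the K\"unneth formula, $H_*(U)\to H_*(\prod U_j)$ is obtained by applying $\HH$ to $\bigotimes\cF_j\to\bigotimes\cC_j$. Decompose the factors $\cF_j$ one at a time using the triangles, and stop whenever three factors $\cK$ have appeared. This exhibits the homotopy fiber of $\bigotimes\cF_j\to\bigotimes\cC_j$ as an iterated extension of complexes of two kinds.

A complex of the first kind has one or two factors $\cK$, and its other factors are constant. It is killed by $\HH$, by (i) and $\HH(\cK_j)=0$.

A complex of the second kind has three factors $\cK_i,\cK_j,\cK_l$, and its other factors lie in degrees $\geq0$. By (ii), its homology sheaf in degree $3-e$ is supported in real codimension at least $e$. That sheaf has no compactly supported cohomology above degree $2a-e$, so it contributes to $\HH$ only in degrees $\geq3$.

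Thus $\HH$ of the homotopy fiber has no homology in degree $2$, which proves the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
Compare \eqref{eq:les} for $E$ and $E'$. Since $K(E)\cong K(E')$ and $\pi_2(E'(t))=0$, a diagram chase gives an exact sequence
\begin{equation}\label{eq:MV}
\pi_2(E)\to\pi_2(E')\to\pi_1(E(t))\to\pi_1(E)\times_{\pi_1(E')}\pi_1(E'(t))\to1.
\end{equation}
Its second arrow is $\pi_2(E')\hookrightarrow K(E')\cong K(E)\to\pi_1(E(t))$. By \eqref{eq:models} and Lemma~\ref{lem:product}, its first arrow has the same cokernel as $\pi_2(A\setminus H)\to\bigoplus\pi_2(A\setminus H_j)$.

The group $\pi_1(E(t))$ is the kernel of the surjection $\pi_1(X_t)\to\pi_1(X)$. Likewise, $\pi_1(E_j(t))$ is the kernel of $\pi_1^{\orb}(S_j\setminus B_j)\to\pi_1^{\orb}(S_j)$. Since $\pi_1(N_j)\to\pi_1(A)$ is injective, an element of $\pi_1(E_j)=\pi_1(A\setminus H_j)$ is determined by its images in $\pi_1(A)$ and in $\pi_1((A\setminus H_j)/N_j)$. Together with Lemma~\ref{lem:product}, this identifies the fiber product in \eqref{eq:MV} with the kernel of $G\to\pi_1(X)$. The exact sequence of the theorem follows.

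The map \eqref{eq:fp} is surjective, by \eqref{eq:les} for $E$ and the surjectivity of $\pi_1(X_t)\to\pi_1(X)$. If $r=0$, its target is $G$, so it is an isomorphism.

Suppose that $r\geq1$ and that \eqref{eq:fp} is an isomorphism. Then the kernels of the maps from $\pi_1(X_t)$ to $\pi_1(X)$ and to $\pi_1(A\setminus H)$ commute. Their images in $\pi_1^{\orb}(S_1\setminus B_1)$ are commuting normal subgroups. The first is non-trivial, because $B_1\neq\emptyset$ by Lemma~\ref{lem:vertical}(a). The second is non-trivial, because its image in the non-abelian group $\pi_1^{\orb}(S_1)$ contains the commutator subgroup. This is impossible: in a non-elementary Fuchsian group, non-trivial normal subgroups have trivial centralizer.
\end{proof}

\section{Main Theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=(\CC^*)^m$, $H=V(h)\cap A$, and
$$X=\CC^{n+1}\setminus\big(\hat D\cup\{f_1\cdots f_m=0\}\big),\qquad\phi=(f_1,\dots,f_m).$$
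By (C1), no non-trivial Laurent monomial in the $f_i$ is constant, so $\phi$ is generating.

We first show that, given (C1), condition (C2) is equivalent to $r=0$. Let $g$ be an irreducible factor of $h$. The stabilizer of $V(g)\cap A$ is defined by the equations $u^{\alpha-\beta}=1$, where $u^\alpha,u^\beta$ are monomials of $g$. Hence $g$ is of fiber type if and only if $V(g)\cap A$ is vertical for some admissible map $F$. In that case, (C2) says that $F=f^{\alpha-\beta}$ maps onto $\CC^*$ without multiple fibers, so $F$ is not exceptional.

Conversely, suppose that this $F$ is not exceptional. Since $X$ is rational, the last paragraph of the proof of Proposition~\ref{prop:special} shows that $F$ maps onto $\CC^*$ without multiple fibers and that $\dim A/N_F=1$. Thus $g=au^\alpha+bu^\beta$ with $\alpha-\beta$ primitive, and $f^{\alpha-\beta}=cF^e$. By (C1), $e=\pm1$, so (C2) holds for $g$.

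If $D\supset V(f_1\cdots f_m)$, then $X_t$ is a $\CC^*$-bundle over $\PP^n\setminus(C_t\cup D)$. The map in \eqref{eq:main} is then obtained from \eqref{eq:fp} by dividing by the orbit class, which has infinite order on both sides. So Theorem~\ref{thm:translates} proves the last assertion.

Now let $D$ be arbitrary and assume Condition~\ref{cond}. Put $G_1=\pi_1(X)$ and $G_2=\pi_1(A\setminus H)$. By Theorem~\ref{thm:translates}, $\pi_1(X_t)=G=G_1\times_{\ZZ^m}G_2$. Let $J$ be the complement of $I$. For $i\in J$, let $Z$ be a component of $\{f_i=0\}$, of multiplicity $e_Z$. By (C1), and because $u_i\nmid h$, it does not lie in $\hat D\cup\hat C_t$ for generic $t$. A meridian of $Z$ in $X_t$ is a pair $(\mu_Z,\nu_Z^{e_Z})$, where $\mu_Z\in G_1$ is a meridian of $Z$ and $\nu_Z\in G_2$ is conjugate to a fixed meridian $\nu_i$ of $\{u_i=0\}$. Therefore
$$\pi_1\big(\CC^{n+1}\setminus(\hat D\cup\hat C_t)\big)=G/R,$$
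where $R$ is the normal closure of these pairs in $G$.

Loops in $\{u_i=0\}\setminus V(h\prod_{l\neq i}u_l)$, pushed slightly off the hyperplane, commute with a meridian. So the centralizer of $\nu_Z$ in $G_2$ maps onto $\ZZ^m$. Hence every conjugate of $(\mu_Z,\nu_Z^{e_Z})$ in $G_1\times G_2$ is already a conjugate in $G$, and $R$ is normal in $G_1\times G_2$.

In $(G_1\times G_2)/R$, the element $(\mu_Z^{-1},1)=(1,\nu_Z^{e_Z})$ commutes with both factors, so it is central. Since $f_i$ is not a proper power, the $e_Z$ have greatest common divisor $1$, and so $(1,\nu_i)$ is central as well. Let $R_1\subset G_1$ and $R_2\subset G_2$ be the normal closures of the $\mu_Z$ and of the $\nu_i$, $i\in J$. Then $(R_1\times R_2)/R$ is abelian and generated by the $\nu_i$. The difference of the two maps to $\ZZ^m$ therefore sends it isomorphically onto $\ZZ^J$. That is, $R=G\cap(R_1\times R_2)$.

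It follows that $G/R$ embeds in
$$G_1/R_1\times G_2/R_2=\pi_1(\CC^{n+1}\setminus\hat D)\times\pi_1(\CC^m\setminus V(h_I)).$$
The image is the fiber product over $\ZZ^I$, because the coordinates indexed by $J$ can be adjusted using the $\nu_i$. Dividing by the fiber class of the $\CC^*$-bundle over $\PP^n\setminus(C_t\cup D)$ gives~\eqref{eq:main}. The first formula of the theorem is the case $D=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Let $\omega\in\pi_1(\CC^m\setminus V(h))$ be the orbit class for the action of weight $1$. The two groups are the quotients by $\langle\omega^k\rangle$ and by $\langle\omega\rangle$. The element $\omega$ is central, and $h$ has non-zero winding number along it. So $\langle\omega\rangle$ is infinite cyclic and meets the commutator subgroup trivially.
\end{proof}

\begin{exam}[Fiber-type curves]\label{ex:pencil}
In the situation of Example~\ref{ex:CE}, take $h=\prod_{i=1}^s(u_1^q-c_iu_2^p)$ with distinct $c_i\in\CC^*$. For generic $t$, the curve $C_t$ is a union of $s$ generic members. Any other such union has a homeomorphic complement, since isotopies supported in the set of typical values lift. The group of $\CC^2\setminus V(h)$ is the torus link group
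$$\langle a,b,x_1,\dots,x_{s-1}: a^p=b^q,\ [a^p,x_i]=1\rangle,\qquad\zeta=a^{pk}.$$
Its quotient by $\zeta$ is $G(sp;sq;kq)$, by \cite[Theorem 3.2]{CE}. For $D=V(f_1)$, Theorem~\ref{thm:main} gives
$$\Big(\pi_1(\CC^3\setminus\{f_1=0\})\times_\ZZ\langle a,x_1,\dots,x_s:[a^p,x_i]=1\rangle\Big)\Big/\langle(\zeta,a^{pk})\rangle$$
with no further assumption on $f_1$. Under the extra hypothesis of Example~\ref{ex:CE}, the first factor maps isomorphically onto $\ZZ$, and this group is $G((s+1)p;s+1;k)$.
\end{exam}

\begin{exam}[Discriminants]
Let $d\geq4$. Let $f_2,\dots,f_d$ be pairwise coprime forms on $\PP^2$ with $\deg f_i=ik$, none a proper power, three of which are algebraically independent. The discriminant $h$ of $w^d+u_2w^{d-2}+\dots+u_d$ is irreducible. It contains the monomials $u_d^{d-1}$ and $u_i^du_d^{d-1-i}$ for $2\leq i<d$, so it is not of fiber type. Hence, for generic $t$, the complement of the discriminant curve of
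$$w^d+t_2f_2w^{d-2}+\dots+t_df_d$$
has as fundamental group the braid group on $d$ strands modulo the $k$-th power of the full twist. This holds whatever the singularities and common zeros of the $f_i$.
\end{exam}

\begin{exam}[A product theorem]
Let $H,H'\subset A$ be hypersurfaces, and suppose that no subgroup of codimension one has both a coset in $H$ and a coset in $H'$. Then the inclusion $X=A\setminus H'\subset A$ has no exceptional map. So, for generic $t$,
$$\pi_1\big(A\setminus(H'\cup t^{-1}H)\big)\cong\pi_1(A\setminus H')\times_{\pi_1(A)}\pi_1(A\setminus H).$$
This is a semiabelian counterpart of the theorem of Oka and Sakamoto~\cite{OS}.
\end{exam}

\end{document}
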